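# Testability of non-sparse linear models beyond square-root sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on one coefficient of a Gaussian linear model with $n$ observations and $p$ covariates. The regression vector may be dense, the design covariance is unknown, and the relevant row of the precision matrix has at most $s$ non-zero entries. Bradic, Fan and Zhu showed that the minimax rate is $n^{-1/2}+s\log(p)/n$ when $s\le p^c$ for some $c<1/2$. We remove this restriction and find that the rate changes. For every fixed $\zeta>0$, if $p\ge n^{1+\zeta}$ and $2\le s\le n^{1-\zeta}$, the rate is
$$\min\Big\{1,\ \frac1{\sqrt n}+\frac sn\log\Big(e+\frac p{s^2}\Big)\Big\}.$$
Above $s=\sqrt p$, this raises the known lower bound by a polynomial factor and lowers the known upper bound by a factor $\log p$. Without any restriction on $s$, consistent inference is possible if and only if $s\log p=o(n)$. We also determine how the rate depends on the $\ell_2$-norm of the regression vector, which those authors left open, and we obtain the same rate in the sparse regression model of Cai and Guo.

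## 1. Introduction

Studies in genetics, epidemiology and economics often adjust for more covariates than they have observations, and then report a confidence interval for a single effect. The effects of the other covariates may be numerous and individually weak. It is therefore useful to know how short an honest interval can be when those effects are not sparse.

We work with the model
$$y=X\boldsymbol\beta+\varepsilon=Z\beta+W\gamma+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n). \tag{1}$$
The rows of $X=(Z,W)\in\mathbb R^{n\times p}$ are independent $N(0,\Sigma)$ vectors, independent of $\varepsilon$. The target is the first entry $\beta$ of $\boldsymbol\beta=(\beta,\gamma^\top)^\top$. Bradic, Fan and Zhu (2022) assumed that $\|\boldsymbol\beta\|_2$ is bounded and that the first row of $\Omega=\Sigma^{-1}$ is $s$-sparse. They constructed an interval of length $n^{-1/2}+s\log(p)/n$ and proved it optimal when $s\le p^c$ with $c<1/2$.

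When $p<n^2$, the last condition omits all the sparsity levels between $\sqrt p$ and $n$. Their lower bound cannot be extended to this range, because it takes the covariance of $W$ to be the identity. In that submodel $\beta$ can be estimated at rate $n^{-1/2}+\sqrt p/n$ for every $s$.

We determine the rate in the omitted range. The table compares the bounds when $p$ and $s$ are fixed powers of $n$ and $n\ll p\ll n^2$.

| Sparsity | Earlier lower bound | Earlier upper bound | Minimax rate |
|---|---|---|---|
| $s\ll\sqrt n$ | $n^{-1/2}$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $\sqrt n\le s\ll\sqrt p$ | $s\log(p)/n$ | $s\log(p)/n$ | $s\log(p)/n$ |
| $\sqrt p\le s\ll n$ | $p^{c}/n$, any $c<1/2$ | $s\log(p)/n$ | $s/n$ (new) |
| $s\ge n$ | $p^{c}/n$, any $c<1/2$ | $1$ | $1$ (new) |

Our lower bound holds even when $\sigma=0$, and this yields the exact dependence on $\|\boldsymbol\beta\|_2$. We also show that above $\sqrt p$ a dense regression vector can be polynomially more costly than an $s$-sparse one. Below $\sqrt p$ there is no such cost.

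### 1.1. Existing literature

De-biased intervals for sparse regression vectors are due to Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014). Cai and Guo (2017) proved that the resulting rate is optimal for sparsity at most $p^c$, $c<1/2$. Ren et al. (2015) proved a related bound for graphical models. Javanmard and Montanari (2018) and Bellec and Zhang (2022) studied the joint role of the sparsity of $\boldsymbol\beta$ and of $\Omega$. The recent theory of Xie and Huang (2026) for general linear functionals retains the restriction $c<1/2$. We know of no earlier matching bounds for a single coefficient with unknown covariance and sparsity between $\sqrt p$ and $n$.

Other work imposes no sparsity. For bounded $p/n$, Chen, Liu and Mukherjee (2024) gave consistent estimators of a coefficient, and Lu (2026) found the minimax rate. The closest precursor of our lower bound is Verzelen and Gassiat (2018). They proved that the explained variance of a dense model cannot be estimated consistently when $\Sigma$ is unknown and $p$ is polynomially larger than $n$. Their argument matches the low-order quantities $\boldsymbol\beta^\top\Sigma^j\boldsymbol\beta$, $j\ge2$; see also Kong and Valiant (2018). We use the same principle of hiding the signal at a high order. Our prior must in addition make a row of $\Omega$ exactly $s$-sparse with $s\ll n$, and we analyse it by a different method.

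Several of our tools come from the Gaussian sequence model. Moment matching follows Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). The threshold $\sqrt{\log(e+p/s^2)}$ follows Collier, Comminges and Tsybakov (2017). Trigonometric statistics that gain logarithmic factors above $\sqrt p$ appear in Carpentier and Verzelen (2019) and Comminges et al. (2021).

### 1.2. Organization of the paper

Section 2 states the main theorem. Sections 3 and 4 give the lower and upper bounds. Section 5 combines them and treats tests and sparse regression. Section 6 examines the norm and the sparsity of $\boldsymbol\beta$, and Section 7 lists what remains open. The remaining proofs are in the Appendices.

## 2. Problem setup

### 2.1. Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_0$ for the number of non-zero entries, and $e_j$ for the standard basis vectors. A submatrix of $R$ is written $R_{AA'}$. Total variation distance is $\mathrm{TV}$. The Hermite polynomials $\mathrm{He}_k$ are normalized so that $\mathbb E\,\mathrm{He}_k(g)^2=k!$ for $g\sim N(0,1)$.

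Throughout, $M>1$, $\alpha\in(0,1/4)$ and $\zeta\in(0,1)$ are fixed. Positive constants $c,C,c_0,C_1,\dots$, and those implicit in $\asymp$, depend only on these three numbers unless stated otherwise. We always assume $n\ge n_0(M,\alpha,\zeta)$. Intervals and tests may be randomized.

### 2.2. Dense models with a sparse precision row

Let $\Theta_{M_1,M_2}(s)$ be the set of $\theta=(\beta,\gamma,\Sigma,\sigma)$ such that
$$M^{-1}I\preceq\Sigma\preceq MI,\qquad \|\Omega_{1,}\|_0\le s,\qquad 0\le\sigma\le M_1,\qquad \|\boldsymbol\beta\|\le M_2 .$$
This is the space $\widetilde\Theta_{M_1,M_2}(s)$ of Bradic, Fan and Zhu (2022). For a parameter set $\Theta$, define
$$\mathcal L(\Theta)=\inf_{CI}\ \sup_{\theta\in\Theta}\mathbb E_\theta\,\mathrm{diam}(CI),$$
where the infimum is over intervals that cover $\beta$ with probability at least $1-\alpha$ at every $\theta\in\Theta$. Put
$$\mathbb A(s,M_1,M_2)=\mathcal L(\Theta_{M_1,M_2}(s)),\qquad \Lambda=\log\Big(e+\frac p{s^2}\Big),\qquad r(s)=\frac1{\sqrt n}+\frac{s\Lambda}n .$$

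**Theorem 1.** *Let $p\ge n^{1+\zeta}$, $2\le s\le p$, $M_1\ge0$ and $M_2>0$.*

*(a) We have $\mathbb A(s,M_1,M_2)\ge cM_2\min\{1,r(s)\}$.*

*(b) If $s\le n^{1-\zeta}$, then $\mathbb A(s,M_1,M_2)\le C(M_1+M_2)\min\{1,r(s)\}$.*

*(c) For fixed $M_1,M_2$ and $n\to\infty$, we have $\mathbb A(s,M_1,M_2)\to0$ if and only if $s\log(p)/n\to0$.*

## 3. Lower bound

For a prior $\Pi$, let $P_\Pi$ be the marginal law of the data.

**Theorem 2.** *Let $p\ge n^{1+\zeta}$, $2\le s\le p$ and $K=\lceil16/\zeta\rceil$. There are priors $\Pi_+,\Pi_-$ on the noiseless space $\Theta_{0,1}(s)$ and a number*
$$\beta_*\ge c\min\Big\{1,\ r(s)+\Big(\frac{s\log p}n\Big)^K\Big\}$$
*such that $\beta=\pm\beta_*$ under $\Pi_\pm$ and $\mathrm{TV}(P_{\Pi_+},P_{\Pi_-})\le\alpha$.*

We describe the main prior informally. The columns of $W$ are divided into $K$ blocks. In block $k$, a hidden set of about $n/\log n$ columns loads on $f_{k-1}+f_k$. Here $f_0=y$ and $f_K=\pm\tau Z$, while $f_1,\dots,f_{K-1}$ are latent. The coefficient $\beta$ has order $\tau$ and changes sign with $f_K$. Information about this sign has to pass through every block, and each block reduces it by a power of $n$. We prove this contraction through log-concavity of a restricted posterior of the latent factors.

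The chain alone gives a precision row with about $n/\log n$ small entries. We add a random perturbation that cancels all but $s$ of them. Its odd moments vanish up to order $\log n$, so it is indistinguishable from a symmetric perturbation, which does not reveal the sign. Bernstein's inequality for polynomials shows that such a perturbation exists when $\tau\le cs/n$.

## 4. Upper bound

By rescaling $y$ we may take $M_1+M_2=1$. Write $Z_i=W_i^\top\pi+V_i$, with $V_i\sim N(0,\sigma_V^2)$ independent of the row $W_i\sim N(0,\Sigma_W)$. Since $\Omega_{1,}=(1,-\pi^\top)/\sigma_V^2$, we have $\|\pi\|_0\le s$ and $\sigma_V^2\in[M^{-1},M]$. For $Y\in\{y,Z\}$ put $\mu_Y=\mathbb E V_iY_i$. Then
$$\beta=\mu_y/\mu_Z,\qquad \mu_Y=\mathbb E Z_iY_i-\xi^\top\pi,\qquad \xi=\mathbb E W_iY_i .$$
We take this identity and the use of four folds from Bradic, Fan and Zhu (2022). In the construction and in its proof, $n$ denotes the size of one fold, which affects only constants.

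On the first fold compute $\hat\xi=n^{-1}\sum W_iY_i$ and $\hat m=n^{-1}\sum Z_iY_i$. On the second, let $\hat\pi$ be the least squares estimator over $s$-sparse vectors. On the third, let $\hat\sigma_V^2$ be the average of $(Z_i-W_i^\top\hat\pi)^2$. From now on $W,Z,V$ refer to the fourth fold.

**Weights.** As in Javanmard and Montanari (2014), we choose weights subject to constraints that an oracle would satisfy. Let $C_1$ be a large constant. Using only $(\hat\xi,W)$, choose $a\in\mathbb R^n$ such that
$$\|a\|\le\frac{C_1}{\sqrt n},\qquad \sum_je^{z_j^2}\le C_1p,\qquad\text{where } h=\hat\xi-W^\top a,\quad z_j=\frac{\sqrt n|h_j|}{C_1}. \tag{2}$$
Then $\hat\xi^\top\pi=a^\top Z-a^\top V+h^\top\pi$, so it remains to estimate $h^\top\pi$. If $p\ge s^3$, or if the condition on $s$ in Theorem 1(b) fails, we use $\hat\ell=h^\top\hat\pi$. Otherwise we proceed as follows.

**De-biased coordinates.** Using only $W$, choose $U\in\mathbb R^{n\times(p-1)}$, with columns $u_j$ and Gram matrix $R=U^\top U$, such that for all $j$ and all $|A|,|A'|\le2s$,
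$$R_{jj}\ge\frac1{2M},\quad \|R_{AA}\|\le2M,\quad \sum_lR_{jl}^8\le C_1,\quad \big\|(n^{-1/2}U^\top W-I)_{AA'}\big\|\le C_1\sqrt{\frac{s\log p}n}. \tag{3}$$
Put
$$w_j=\hat\sigma_V\|u_j\|,\qquad x_j=\{\sqrt n\hat\pi_j+u_j^\top(Z-W\hat\pi)\}/w_j .$$

**Nonlinear correction.** Let $N=\lceil6/\zeta\rceil$, $J=N+3$ and $\mathrm{soft}_t(x)=\mathrm{sign}(x)(|x|-t)_+$. For $t\ge0$ and $\omega\ge1$ define
$$\phi_{t,\omega}(x)=\mathrm{soft}_t(x)-\frac1\omega\sum_{l=1}^Jc_l\,e^{l^2\omega^2/2}\sin(l\omega x). \tag{4}$$
The coefficients $c_l=c_l(t,\omega)$ are chosen so that $\phi_{t,\omega}$ is orthogonal under $N(0,1)$ to all polynomials of degree at most $2J$ (Lemma 8). Set
$$(t_j,\omega_j)=\begin{cases}(\sqrt{8\Lambda},\ 1),&z_j^2\le2\Lambda,\\ (0,\ \max\{1,z_j/(2J)\}),&z_j^2>2\Lambda,\end{cases}\qquad \hat\ell=\frac1{\sqrt n}\sum_jh_jw_j\,\phi_{t_j,\omega_j}(x_j). \tag{5}$$
The bias of $\phi_{t,\omega}$ is at most $t+C/\omega$. Letting the frequency $\omega_j$ grow with the loading $|h_j|$ is what removes the factor $\log p$.

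Finally, let $\hat\mu_Y=\hat m-a^\top Z-\hat\ell$ and $\hat\beta=\hat\mu_y/\max\{\hat\mu_Z,M^{-1}\}$. If a required constraint set is empty, set $\hat\beta=0$.

**Theorem 3.** *Let $p\ge n$ and $s\log p\le c_0n$. For every $\theta\in\Theta_{M_1,M_2}(s)$, with probability at least $1-\alpha$,*
$$|\hat\beta-\beta|\le C(M_1+M_2)\times\begin{cases}r(s),& s\le n^{1-\zeta},\\ n^{-1/2}+s\log(p)/n,&\text{in all cases.}\end{cases}$$

The second line is the rate of Bradic, Fan and Zhu (2022). The first line is new.

## 5. Connections to minimax rates and confidence intervals

### 5.1. Confidence intervals

*Proof of Theorem 1.* Multiply $y$ by $M_2$ in Theorem 2. Under $P_{\Pi_+}$, a valid interval contains $M_2\beta_*$ with probability at least $1-\alpha$, and contains $-M_2\beta_*$ with probability at least $1-2\alpha$. Hence $\mathbb A\ge2(1-3\alpha)M_2\beta_*$. This proves (a) and the necessity in (c).

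Theorem 3 gives the sufficiency in (c). Together with the trivial interval $[-M_2,M_2]$, it gives (b) when $s\log p\le c_0n$. If $s\log p>c_0n$ and $s\le n^{1-\zeta}$, then $\log p>c_0n^\zeta$. Thus $p\ge s^3$ and $r(s)\ge c_0/3$, so the trivial interval suffices. ∎

### 5.2. Minimax detection rates

**Corollary 1.** *Let $p\ge n^{1+\zeta}$, $2\le s\le n^{1-\zeta}$, $s\log p\le c_0n$ and $|\beta_0|\le M_2/2$. Consider level-$\alpha$ tests of $\beta=\beta_0$ in $\Theta_{M_1,M_2}(s)$. One such test has power at least $1-\alpha$ whenever $|\beta-\beta_0|\ge C(M_1+M_2)r(s)$. For every such test, the infimum of the power over $\beta\ge\beta_0+cM_2r(s)$ is at most $2\alpha$.*

*Proof.* For the first claim, invert the interval from Theorem 3. For the second, replace $y$ by $M_2y/4+(\beta_0+M_2\beta_*/4)Z$ in Theorem 2. Both priors then lie in $\Theta_{0,M_2}(s)$, with $\beta=\beta_0$ under one and $\beta=\beta_0+M_2\beta_*/2$ under the other. ∎

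### 5.3. Sparse regression vectors

Let $\Theta^{\rm sp}_{M_1}(s)$ be defined by $M^{-1}I\preceq\Sigma\preceq MI$, $\sigma\le M_1$ and $\|\boldsymbol\beta\|_0\le s$, with no sparsity condition on $\Omega$. This is the model of Cai and Guo (2017).

**Theorem 4.** *If $p\ge n^{1+\zeta}$, $2\le s\le n^{1-\zeta}$ and $s\log p\le c_0n$, then $\mathcal L(\Theta^{\rm sp}_{M_1}(s))\asymp M_1r(s)$.*

Thus the usual de-biasing rate is suboptimal by exactly a factor $\log p$ when $\sqrt p\le s\le n^{1-\zeta}$.

## 6. Impact of the norm and the sparsity of $\boldsymbol\beta$

Fix $M_1$, and let $M_2$ be bounded away from zero but free to grow. In this paragraph constants may depend on these bounds and on the exponent $c<1/2$. For $p\ge2n+1$, $s\le p^c$ and $s\log p\le n/4$, Bradic, Fan and Zhu (2022, Section 6) placed $\mathbb A$ between multiples of
$$\frac{M_2}{\sqrt n}+\frac{s\log p}n\qquad\text{and}\qquad M_2\Big(\frac1{\sqrt n}+\frac{s\log p}n\Big).$$
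They asked for the exact dependence on $M_2$. For $s\ge2$, the larger expression is the answer throughout their range. To see this, choose $\zeta$ with $c(1+\zeta)<1/2$. If $p\ge n^{1+\zeta}$, apply Theorem 1(a). Otherwise $s\log p=o(\sqrt n)$, and their two bounds already agree.

Next we ask whether sparsity of $\boldsymbol\beta$ helps when $\Omega_{1,}$ is already sparse. For $s\le\sqrt p$, adding the constraint $\|\boldsymbol\beta\|_0\le s$ to $\Theta_{1,1}(s)$ leaves the lower bound unchanged, since the priors in Steps 3 and 4 of Appendix A.3 satisfy it. For larger $s$ the constraint can help.

**Theorem 5.** *If $p\ge n$ and $s\log p\le c_0n$, then*
$$\mathcal L\big(\{\theta\in\Theta_{1,1}(s):\|\boldsymbol\beta\|_0\le s\}\big)\le C\frac{\sqrt p}n\Big\{1+\frac{(s\log p)^{3/2}}n\Big\}.$$

For example, take $p=n^{1.1}$ and $s=n^{0.65}$. The minimax length has order $n^{-0.35}$ if only one of $\boldsymbol\beta$ and $\Omega_{1,}$ is $s$-sparse. It is $O(n^{-0.45})$ if both are.

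## 7. Discussion

With an unknown design covariance, the cost of inference keeps growing linearly in $s$ after $s$ passes $\sqrt p$, but the logarithmic factor disappears.

Some questions remain. When $s=n^{1-o(1)}$ and $s\log p=o(n)$, our bounds can differ by a factor of at most $\log p$. The lower bound does not cover $p=n^{1+o(1)}$, and the results of Lu (2026) show that the behaviour is different for bounded $p/n$. Our lower bound is minimax, and we do not claim uniform non-testability above $\sqrt p$. Finally, $\hat\beta$ uses $s$ and the constants of the parameter space, and it involves searches over sparse supports. We do not know whether the rate $s/n$ can be attained in polynomial time.

## Appendix A. Proof of Theorem 2

### A.1. Notations

Notation is local to each appendix and to the proofs of its lemmas. Put
$$L=\log n,\quad d=\lceil n^{1+\zeta/2}\rceil,\quad b=\frac\zeta{400},\quad \lambda=b\sqrt{L/n},\quad B=n^{16b},\quad D=\lceil L\rceil,\quad \varrho=n^{-\zeta/8}.$$
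We reserve $d$ columns for Lemma 2. Until that lemma is applied, $W$ has $p'=p-1-d\ge\max\{Kd,p/2\}$ columns.

Given $\xi,\delta\in\mathbb R^{p'}$ and $\Gamma\succeq I+\xi\xi^\top$, consider independent rows generated by
$$y_i,Z_i\ \text{independent }N(0,1),\qquad W_i\mid y_i,Z_i\sim N(Z_i\Gamma\delta+y_i\xi,\ \Gamma-\xi\xi^\top). \tag{6}$$

**The chain prior.** Let $T$ be the $K\times K$ tridiagonal matrix with diagonal $(2,\dots,2,1)$ and adjacent entries $1$. It is the covariance matrix of $(g_0+g_1,\dots,g_{K-2}+g_{K-1},g_{K-1})$ for independent standard normal $g_k$. In particular, $e_1e_1^\top\preceq T\preceq4I$. The prior has four inputs:

- an integer $m\ge1$ with $\kappa:=m\lambda^2\le\kappa_0$, where $\kappa_0\le1$ is a small constant (so $m\le n$);
- a number $\tau\in[0,1/2]$;
- probability measures $\nu_1,\dots,\nu_K$ on $[-1,1]$, each with at most $D+2$ atoms and with vanishing odd moments of all orders below $2D$;
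- for each $k$, a fixed list $a_{k1},\dots,a_{km}$ of atoms of $\nu_k$, whose multiplicities satisfy $\sum_a|N_k(a)-m\nu_k\{a\}|\le2(D+1)$.

Let $x=\tau(I+\kappa T)^{-1}e_K$. Then $|x_k|\le\tau$, and the cofactor formula gives
$$|x_1|=\frac{\tau\kappa^{K-1}}{\det(I+\kappa T)}\ge5^{-K}\tau\kappa^{K-1}. \tag{7}$$

Fix $K$ disjoint blocks of $d$ columns. Independently in each block $k$, draw distinct positions $j_{k1},\dots,j_{km}$ uniformly, together with independent uniform signs $\varsigma_{ki}$. Define
$$q_k=\lambda\sum_i\varsigma_{ki}e_{j_{ki}},\qquad Q=(q_1,\dots,q_K),\qquad \delta^0=\lambda\sum_{k,i}\varsigma_{ki}a_{ki}e_{j_{ki}},$$
$$\xi=q_1,\qquad \Gamma=I+QTQ^\top,\qquad \delta=\pm(\delta^0+Qx).$$
Let $P_\pm$ be the resulting mixtures of (6).

We have $Q^\top Q=\kappa I$. The number $q_k^\top\delta^0=\lambda^2\sum_ia_{ki}$ is non-random, and it is $O(L^2/n)$ because $\nu_k$ has mean zero. Hence
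$$\xi^\top\delta=\pm(\kappa x_1+q_1^\top\delta^0),\qquad \Gamma\delta=\pm(\delta^0+\tau q_K+QTQ^\top\delta^0). \tag{8}$$

**A model with independent columns.** Let $\eta=m/d$, and let $\bar\nu_k$ be the average of $\nu_k$ and its reflection. Under $\bar P_\pm$, draw $Z,f_0,\dots,f_{K-1}$ independently from $N(0,I_n)$, and set $y=f_0$ and $f_K=\pm\tau Z$. Given these vectors, the columns $W_{\cdot j}$ are independent. Those outside the blocks are standard normal. Those in block $k$ have density $\ell_k(\cdot\,,f_{k-1}+f_k)$ with respect to $N(0,I_n)$, where
$$\ell_k(w,F)=1-\eta+\eta\,\mathbb E_h\,e^{w^\top h-\|h\|^2/2},\qquad h=\lambda(\varsigma F+aZ).$$
The expectation is over a uniform sign $\varsigma$ and an independent $a\sim\bar\nu_k$. Define
$$\Phi_k(F)=\sum_{j\in\text{block }k}\log\ell_k(W_{\cdot j},F),$$
$$\mathcal C=\big\{f:\ \|f\|\le2\sqrt n,\ \ |W_{\cdot j}^\top f|\le5\sqrt{nL}\text{ for all $j$ in the blocks}\big\}.$$
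Both depend only on $(Z,W)$. Each $\Phi_k$ is even, and $\mathcal C$ is a symmetric convex body.

### A.2. Auxiliary results

The lemmas are proved in Appendix E. All $o(1)$ terms are uniform in $p$ and in the inputs of the prior.

**Lemma 1.** *The law (6) is an instance of (1), with*
$$\beta=-\xi^\top\delta,\quad \gamma=\Gamma^{-1}\xi,\quad \sigma^2=1-\xi^\top\Gamma^{-1}\xi,\quad \Omega_{1,}=(1+\delta^\top\Gamma\delta,\ -\delta^\top).$$
*There is $c_M>0$ such that it lies in $\Theta_{1,1}(1+\|\delta\|_0)$ whenever $\|\Gamma-I\|\le c_M$ and $\|\delta\|\le c_M$.*

**Lemma 2.** *Suppose that two priors on $\Theta_{1,1}(s)$ in dimension $p-d$ have the same constant value of $\sigma$. Then there are two priors on $\Theta_{0,3}(s)$ in dimension $p$, with the same laws of $\beta$, for which the total variation distance between the mixtures is larger by at most $o(1)$.*

**Lemma 3.** *For $|u|\le1/2$ there is a probability measure $\nu$ on $[-1,1]$, with at most $D+2$ atoms and vanishing odd moments of all orders below $2D$, such that $\nu\{-u\}\ge(1+4D|u|)^{-1}$.*

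**Lemma 4.** *For each sign, $\mathrm{TV}(P_\pm,\bar P_\pm)=o(1)$.*

**Lemma 5.** *With $\bar P_+$-probability $1-o(1)$, the vectors $Z,f_0,\dots,f_{K-1}$ belong to $\mathcal C$, and $\|\nabla^2\Phi_k\|\le\varrho$ on $2\mathcal C$ for every $k$.*

The last lemma is deterministic. Let $\varphi$ be the $N(0,I_n)$ density.

**Lemma 6.** *Let $\mathcal C$ be a symmetric convex body inside the ball of radius $R_0$. Let $\Phi_1,\dots,\Phi_K$ be smooth even functions with $\|\nabla^2\Phi_k\|\le\varrho\le1/8$ on $2\mathcal C$. Put*
$$\mathcal I(f_0,f_K)=\int_{\mathcal C^{K-1}}\exp\Big\{\sum_{k=1}^K\Phi_k(f_{k-1}+f_k)\Big\}\prod_{k=1}^{K-1}\varphi(f_k)\,df_k .$$
*Then $|\log\mathcal I(f_0,f_K)-\log\mathcal I(f_0,-f_K)|\le(2\varrho)^KR_0^2$ for all $f_0,f_K\in\mathcal C$.*

### A.3. Proof of Theorem 2

**Step 1: the two chain priors are indistinguishable.** Let $\bar p_\pm$ be the densities of the data under $\bar P_\pm$, relative to the standard Gaussian measure. Let $\mathcal E$ be the event that $y,Z\in\mathcal C$ and that the Hessian bounds of Lemma 5 hold. This event depends only on the data. Restricting the latent factors to $\mathcal C$ gives
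$$\bar p_\pm\ge p^\circ_\pm:=\mathbf 1_{\mathcal E}\,\mathcal I(y,\pm\tau Z).$$
By Lemma 5, $p_+^\circ$ has total mass $1-o(1)$. On $\mathcal E$, Lemma 6 gives
$$|\log(p^\circ_+/p^\circ_-)|\le4n(2\varrho)^K\le2^{K+2}/n .$$
Therefore $\min\{\bar p_+,\bar p_-\}$ has mass $1-o(1)$. By Lemma 4,
$$\mathrm{TV}(P_+,P_-)=o(1). \tag{9}$$
Also $\|\Gamma-I\|\le4\kappa$ and $\|\delta\|\le2\sqrt{K\kappa}$, so Lemma 1 applies when $\kappa_0$ is small. The variance $\sigma^2=1-\kappa[(I+\kappa T)^{-1}]_{11}$ is constant under both priors. By (8), $\beta$ is constant under each, with opposite signs.

**Step 2: two choices of inputs.** First suppose that $s\ge\sqrt n$. Take $m=\lfloor\kappa_0/\lambda^2\rfloor$ and $\tau=c_1\min\{1,s/n\}$, and obtain $\nu_k$ from Lemma 3 with $u=x_k$. List each atom $a\ne-x_k$ exactly $\lfloor m\nu_k\{a\}\rfloor$ times, and complete the list with $-x_k$. The entry of $\delta$ at $j_{ki}$ is $\pm\lambda\varsigma_{ki}(a_{ki}+x_k)$. Thus, for small $c_1$,
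$$\|\delta\|_0\le4KD\tau m\le8Kb^{-2}\tau n\le s-1 .$$
By (7) and (8), $|\beta|\ge c\tau-CL^2/n\ge c'\min\{1,s/n\}$.

Next suppose that $s\ge n^{1/3}$. Take $\tau=1/2$, let each $\nu_k$ be the point mass at zero, and set $m=\min\{\lfloor\kappa_0/\lambda^2\rfloor,\lfloor(s-1)/K\rfloor\}$. Then $\delta^0=0$ and $\|\delta\|_0\le s-1$. By (7), $|\beta|\ge c\min\{1,sL/n\}^K$.

**Step 3: the sparse prior.** This is a symmetric version of the construction in Ren et al. (2015) and Cai and Guo (2017). Suppose that $s\le\sqrt p$. Let $S$ be a uniform subset of the $p'$ columns, of size $s-1$. In (6) take
$$\xi=t\mathbf 1_S,\quad \Gamma=I+\xi\xi^\top,\quad \delta=\pm\frac{\xi}{1+\|\xi\|^2},\quad t^2=c_2\min\Big\{\frac1s,\frac{\log(1+p/s^2)}{4n}\Big\}.$$
Then $W=(y\pm Z)\xi^\top+G$, with $G$ standard Gaussian. Condition on $(y,Z)$ with $\|y\pm Z\|^2\le4n$, an event of probability $1-o(1)$. For an independent copy $S'$ of $S$, the $\chi^2$-divergence of $W$ from $G$ is at most
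$$\mathbb E e^{4nt^2|S\cap S'|}-1\le\exp\Big\{\frac{s^2}{p'}(e^{4nt^2}-1)\Big\}-1\le e^{2c_2}-1 .$$
Here we bounded the hypergeometric moment generating function by the binomial one, and used $(1+u)^{c_2}\le1+c_2u$. For small $c_2$, Lemma 1 applies and the two mixtures are within $\alpha/2$ of each other. Moreover, $\sigma$ is constant and $|\beta|\ge c\min\{1,(s/n)\log(1+p/s^2)\}$.

**Step 4: the parametric term.** Take $\Sigma=I$, $\gamma=0$, $\sigma=1$ and $\beta=\pm\alpha/(2\sqrt n)$. Pinsker's inequality bounds the distance by $\alpha/2$.

**Step 5: conclusion.** Among the applicable pairs, choose the one with the largest $|\beta|$. Since $\Lambda\le1+\log(1+p/s^2)$, the first choice in Step 2 and Steps 3 and 4 give $|\beta|\ge c\min\{1,r(s)\}$.

If $p\ge s^3$, then $r(s)\ge s\log(p)/(3n)$, which covers the term with exponent $K$. If $p<s^3$, then $s>n^{1/3}$ and $\min\{1,s\log(p)/n\}\le3\min\{1,sL/n\}$, so the second choice in Step 2 covers that term. Finally, apply Lemma 2, divide $y$ by $3$, and label the two priors by the sign of $\beta$. ∎

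## Appendix B. Proof of Theorem 3

### B.1. Auxiliary results

We use a standard consequence of Bernstein's inequality and a net argument (Vershynin, 2018, Sections 2.8 and 4.4).

**(G)** Let $(G_i,G_i')$ be i.i.d. centred jointly Gaussian pairs of vectors, of dimension at most $p$ and with covariances of bounded norm. If $s\log p\le n$, then with probability at least $1-1/p$ the matrix $n^{-1}\sum_i(G_iG_i'^\top-\mathbb EG_iG_i'^\top)$ has entries bounded by $C\sqrt{\log(p)/n}$, and all its submatrices with at most $8s$ rows and columns have norm at most $C\sqrt{s\log(p)/n}$.

**Lemma 7.** *For suitable constants, the following hold together with probability at least $1-\alpha/10$. The constraints (2) are feasible. The constraints (3) are feasible if $p<s^3$. With $v=\sigma_V^2/\hat\sigma_V^2$,*
$$\|\hat\pi-\pi\|\le C\sqrt{s\log(p)/n},\qquad |v-1|\le C\{n^{-1/2}+s\log(p)/n\}.$$

**Lemma 8.** *The coefficients in (4) exist. Write $\phi=\phi_{t,\omega}$ and $S=\exp(J^2\omega^2/2-t^2/16)$. Let $x=\theta+\sqrt v\,g$, where $g\sim N(0,1)$ and $|v-1|\le1/2$.*

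*(i) If $\omega^2|v-1|\le1$, then $|\mathbb E\phi(x)-\theta|\le t+C/\omega$ and $\mathrm{Var}\,\phi(x)\le C(1+S^2)$.*

*(ii) If $\max\{|\theta|,|v-1|\}\le u\le1/2$, then $\mathbb E\phi(x)^2\le CS^2$, and $|\mathbb E\phi(x)\mathrm{He}_k(g)|\le Cu^NS$ for $0\le k\le7$.*

### B.2. Proof of Theorem 3

Fix $Y\in\{y,Z\}$. Condition on the first three folds and on $W$, and work on the event of Lemma 7. The vector $V$ is still $N(0,\sigma_V^2I_n)$, so $a^\top V$ has standard deviation at most $C/\sqrt n$.

If $\hat\ell=h^\top\hat\pi$, then (2) gives
$$|\hat\ell-h^\top\pi|\le\|h\|_\infty\|\hat\pi-\pi\|_1\le Cs\log(p)/n .$$
This is at most $Cs\Lambda/n$ when $p\ge s^3$.

Now let $\hat\ell$ be given by (5). Then $p\le n^3$ and $\vartheta:=\sqrt{s/n}\,\log p\le n^{-\zeta/3}$. We show that, conditionally,
$$\mathbb E(\hat\ell-h^\top\pi)^2\le C(s\Lambda/n)^2. \tag{10}$$

**Step 1: the coordinates.** Put $b=(n^{-1/2}U^\top W-I)\sqrt n(\pi-\hat\pi)$. Then
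$$x_j=\theta_j+\sqrt v\,g_j,\qquad \theta_j=\frac{\sqrt n\pi_j+b_j}{w_j},\qquad g_j=\frac{u_j^\top V}{\sigma_V\|u_j\|}.$$
Here $w_j\asymp1$ and $|v-1|\le C\vartheta$. The $g_j$ are standard normal with correlations $\rho_{jl}=R_{jl}/\sqrt{R_{jj}R_{ll}}$.

Let $A$ be the union of the support of $\pi$ and the indices of the $s$ largest $|b_j|$. By (3), $\|b_A\|\le C\sqrt s\,\vartheta$. Hence
$$\|b_A\|_1\le Cs\vartheta,\qquad \max_{j\notin A}|\theta_j|\le C\vartheta .$$

Write $\phi_j$ and $S_j$ for the objects of Lemma 8 at $(t_j,\omega_j)$. In both cases of (5),
$$z_j(t_j+1/\omega_j)\le C\Lambda,\qquad z_j^2S_j^2\le Ce^{z_j^2-\Lambda}.$$
Indeed, $S_j^2=e^{J^2-\Lambda}$ in the first case. In the second, $z_j^2S_j^2\le Ce^{z_j^2/2}$ and $z_j^2/2>\Lambda$. By (2),
$$\sum_jz_j^2S_j^2\le Cpe^{-\Lambda}\le Cs^2. \tag{11}$$
Also $z_j^2+\omega_j^2\le C\log p$, so $\omega_j^2|v-1|\le1$. The error is
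$$\hat\ell-h^\top\pi=\frac{C_1}n\sum_j\mathrm{sign}(h_j)\,z_j\{w_j\phi_j(x_j)-\sqrt n\pi_j\}. \tag{12}$$
We expand each summand in Hermite polynomials of $g_j$, and use
$$\mathbb E\,\mathrm{He}_k(g_j)\mathrm{He}_{k'}(g_l)=k!\,\rho_{jl}^k\,\mathbf 1\{k=k'\}.$$

**Step 2: indices in $A$.** By Lemma 8(i), the mean of this part of the sum in (12) is bounded in absolute value by
$$C\sum_{j\in A}z_j(t_j+1/\omega_j+|b_j|)\le Cs\Lambda+Cs\vartheta\sqrt{\log p}\le Cs\Lambda .$$
Entrywise multiplication by a correlation matrix does not increase the operator norm. Thus every entrywise power of $\rho_{AA}$ of order $k\ge1$ has norm at most $4M^2$. The variance is therefore at most $C\sum_{j\in A}z_j^2(1+S_j^2)$. For each $j$, either $z_j^2\le2\Lambda$ or $S_j\ge1$. So (11) bounds the variance by $C(s\Lambda+s^2)$.

**Step 3: indices outside $A$.** Here $\pi_j=0$. By Lemma 8(ii), the Cauchy–Schwarz inequality and (11), the Hermite components of degree at most $7$ have total $L^2$-norm at most
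$$C\vartheta^N\sum_jz_jS_j\le C\vartheta^N\sqrt p\,s\le Cs .$$
For $k\ge8$, the matrix $(\rho_{jl}^k)$ has norm at most $\max_j\sum_l\rho_{jl}^8\le C$, by (3). The remaining components therefore have squared $L^2$-norm at most
$$C\sum_{j\notin A}z_j^2\,\mathbb E\phi_j(x_j)^2\le Cs^2 .$$
This proves (10).

**Step 4: conclusion.** We have
$$\hat\mu_Y-\mu_Y=(\hat m-\hat\xi^\top\pi-\mu_Y)-a^\top V-(\hat\ell-h^\top\pi).$$
The first term is the centred average of $V_iY_i$ over the first fold, and has variance at most $C/n$. By Chebyshev's inequality, $\hat\mu_y$ and $\hat\mu_Z$ both have the stated accuracy with probability at least $1-\alpha$. Since $\mu_Z\ge1/M$ and $|\beta|\le1$,
$$|\hat\beta-\beta|\le M(|\hat\mu_y-\mu_y|+|\hat\mu_Z-\mu_Z|).\qquad∎$$

## Appendix C. Proof of Theorem 4

By scaling, take $M_1=1$.

**Upper bound.** Appendix B shows that $a^\top Z+\hat\ell$ estimates $\hat\xi^\top\pi$ to within $Cr(s)$. That argument uses only the sparsity of $\pi$, the bounds on $\Sigma_W$, $\sigma_V$ and $\|\xi\|$, and the concentration of $\hat\xi$ around $\xi$. Add independent standard normal noise to $y$, so that its noise variance lies in $[1,2]$. Now apply the argument to the regression of this response on $X$, with $\pi=\boldsymbol\beta$ and $\hat\xi=\xi=e_1$, and with $M$ replaced by $\max\{M,2\}$.

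**Lower bound.** We use the notation of Appendix A, but regard $Z$ as the response and $(y,W)$ as the covariates. Replace the conditional law in (6) by
$$W_i\mid y_i,Z_i\sim N(Z_i\Gamma_0\delta+y_i\xi,\ \Gamma_0).$$
Then
$$\mathbb E(Z_i\mid y_i,W_i)=\frac{\delta^\top(W_i-y_i\xi)}{1+\delta^\top\Gamma_0\delta},\qquad \mathrm{Var}(Z_i\mid y_i,W_i)\le1 .$$
The regression vector has at most $1+\|\delta\|_0$ non-zero entries. Its first entry is $-\xi^\top\delta/(1+\delta^\top\Gamma_0\delta)$.

For the chain prior, put $T_0=T-e_1e_1^\top$, $\Gamma_0=I+QT_0Q^\top$ and $x=\tau(I+\kappa T_0)^{-1}e_K$. Equations (7) and (8) hold with $T_0,\Gamma_0$ in place of $T,\Gamma$. The conditional covariance $\Gamma_0$ equals the former $\Gamma-\xi\xi^\top$. Hence representation (13) in the proof of Lemma 4 still holds, and so does (9). For the sparse prior, take $\Gamma_0=I$ and $\delta=\pm\xi$, which gives the same data as in Step 3 of Appendix A.3.

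In both cases the covariance of $(y_i,W_i)$ is as close to $I$ as required, and $\delta^\top\Gamma_0\delta$ is non-random and at most $1$. Steps 2–4 of Appendix A.3 thus give a separation $cr(s)$. The argument of Section 5.1 completes the proof. ∎

## Appendix D. Proof of Theorem 5

The trivial interval suffices if $p>n^2$, so assume $p\le n^2$. For $Y\in\{y,Z\}$ write $Y=W\pi_Y+V_Y$, where
$$\pi_Z=\pi,\qquad V_Z=V,\qquad \pi_y=\gamma+\beta\pi,\qquad V_y=\beta V+\varepsilon .$$
Each $\pi_Y$ is $2s$-sparse. Split the sample in two, and let $n$ denote the size of a half. On the first half, $2s$-sparse least squares gives errors $\Delta_Y=\pi_Y-\hat\pi_Y$ with $\|\Delta_Y\|\le C\sqrt{s\log(p)/n}$, as in Lemma 7.

On the second half we use a quadratic form in the residuals, in the spirit of Dicker (2014) and Janson, Barber and Candès (2017). Using only $W$, choose a symmetric $n\times n$ matrix $H$ such that
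$$\mathrm{tr}\,H=1,\qquad \|H\|\le\frac{C\sqrt p}{n^{3/2}},\qquad \max_{|A|\le8s}\|(W^\top HW)_{AA}\|\le\frac{C\sqrt{ps\log p}}n .$$

To check feasibility, put $G=W\Sigma_W^{-1/2}$ and $H^\circ=\{(n+p-2)I-GG^\top\}/n^2$. Then $\mathrm{tr}\,H^\circ\to1$ in probability. The norm bound follows from the usual singular value bounds for Gaussian matrices. For a fixed unit vector $u$ and $g=Gu$, the ratio $\chi=\|G^\top g\|^2/\|g\|^2$ is the sum of $\|g\|^2$ and an independent $\chi^2_{p-2}$ variable. Hence $\chi\sim\chi^2_{n+p-2}$. For $1\le t\le n$, with probability at least $1-3e^{-t}$,
$$|g^\top H^\circ g|=\frac{\|g\|^2\,|n+p-2-\chi|}{n^2}\le\frac{C\sqrt{pt}}n .$$
Take $t=Cs\log p$, and apply a union bound over supports and $1/4$-nets. This shows that $H^\circ/\mathrm{tr}\,H^\circ$ is feasible with probability $1-o(1)$.

Set $\hat\mu_Y=(Z-W\hat\pi_Z)^\top H(Y-W\hat\pi_Y)$. Given $W$ and the first half, its bias is $\Delta_Z^\top W^\top HW\Delta_Y$. This is at most $C\sqrt p\,(s\log p)^{3/2}/n^2$ in absolute value. On the event in (G), the standard deviation of $\hat\mu_Y$ is at most
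$$C\|H\|\big(\sqrt n+\|W\Delta_Z\|+\|W\Delta_Y\|\big)\le C\sqrt p/n .$$
Conclude as in Step 4 of Appendix B.2. ∎

## Appendix E. Proof of auxiliary lemmas

### E.1. Lemmas used for Theorem 2

*Proof of Lemma 1.* The vector $\tilde W_i=W_i-Z_i\Gamma\delta$ has covariance $\Gamma$, and its covariance with $y_i$ is $\xi$. The pair $(y_i,\tilde W_i)$ is independent of $Z_i$. Hence $\mathbb E(y_i\mid Z_i,W_i)=\xi^\top\Gamma^{-1}\tilde W_i$, which gives $\beta$, $\gamma$ and $\sigma$. The quadratic form of $\Omega$ is $z^2+(w-z\Gamma\delta)^\top\Gamma^{-1}(w-z\Gamma\delta)$, which gives its first row. The last claim follows from $\|\xi\|^2\le\|\Gamma-I\|$ and $\|\Sigma-I\|\le\|\Gamma-I\|+\|\Gamma\delta\|+\|\Gamma\delta\|^2$. ∎

*Proof of Lemma 2.* We put a Gaussian prior on dense coefficients, as Bradic, Fan and Zhu (2022) did for their noiseless $n^{-1/2}$ bound. Append an independent standard Gaussian matrix $W'\in\mathbb R^{n\times d}$, and replace $\varepsilon$ by $W'\gamma'$ with $\gamma'\sim N(0,4\sigma^2I_d/d)$. This preserves $\beta$, the spectral bounds and $\|\Omega_{1,}\|_0$.

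Given $W'$, the new error is $N(0,4\sigma^2W'W'^\top/d)$. With probability $1-o(1)$ we have $4W'W'^\top/d\succeq I_n$. On that event, the new data can be generated from the old data by adding independent $N(0,\sigma^2(4W'W'^\top/d-I_n))$ noise to $y$. This operation is the same under both priors, so it cannot increase their distance.

Finally, condition on $\|\gamma'\|^2\le8$. This changes each mixture by $o(1)$ and ensures that the full regression vector has norm at most $3$. ∎

*Proof of Lemma 3.* Let $\mathcal K\subset\mathbb R^D$ be the convex hull of the points $\mathbf m(t)=(t,t^3,\dots,t^{2D-1})$, $|t|\le1$. It is compact and symmetric. For an odd polynomial $P$ of degree below $2D$, Bernstein's inequality gives $|P'(t)|\le2D(1-t^2)^{-1/2}\max_{[-1,1]}|P|$. Since $P(0)=0$, it follows that $|P(u)|\le4D|u|\max_{[-1,1]}|P|$.

By the separation theorem, $\mathbf m(u)\in4D|u|\,\mathcal K$. By Carathéodory's theorem, $\mathbf m(u)=4D|u|\int\mathbf m\,d\mu$ for a probability measure $\mu$ with at most $D+1$ atoms. Add a unit mass at $-u$ to $4D|u|\mu$, and normalize. ∎

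*Proof of Lemma 4.* Take $f_0,\dots,f_K$ as in the definition of $\bar P_\pm$, and write $F_k=f_{k-1}+f_k$. By (8) and the description of $T$ as a covariance matrix, the data under $P_\pm$ can be generated as
$$W=\sum_{k=1}^KF_kq_k^\top\pm Z(\delta^0)^\top+G+Z\Delta^\top,\qquad \|\Delta\|\le CL^2/n, \tag{13}$$
where $G$ is an independent standard Gaussian matrix. Condition on $Z$ and the $f_k$, and assume that all of them have norm at most $2\sqrt n$. This has probability $1-o(1)$. We make three replacements.

*Step 1: remove the last term.* It is a shift of Frobenius norm $O(L^2/\sqrt n)$, so removing it costs $o(1)$ in total variation. Block $k$ now contains $N_k(a)$ columns of each type $a$, at uniformly random positions, and its other columns are standard normal. A column of type $a$ is standard normal plus $\varsigma\lambda(F_k\pm aZ)$. This shift has norm at most $6b\sqrt L$. So the $\chi^2$-divergence of such a column from $N(0,I_n)$ is at most $e^{36b^2L}\le B$.

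*Step 2: make the types independent.* Let $P_N$ be the law of a block with type counts $N$, whose total $|N|$ is at most $d/2$. To add one column of type $a$, condition on the existing positions and choose the new one uniformly among the rest. The resulting likelihood ratio is an average of $d-|N|$ independent terms, each with mean $1$ and variance at most $B$. Hence $\mathrm{TV}(P_N,P_{N+e_a})\le\sqrt{B/d}$.

Now give each column type $a$ independently with probability $\eta\nu_k\{a\}$, and call the counts $N'$. Then
$$\mathbb E\|N'-N_k\|_1\le\sqrt{m(D+2)}+2(D+1),\qquad \mathbb P(|N'|>d/2)\le2m/d .$$
Pass from $N_k$ to $N'$ through their entrywise minimum, one column at a time. The total cost is at most $C\sqrt{nLB/d}+2m/d=o(1)$.

*Step 3: symmetrize $\nu_k$.* Given $\varsigma$, replacing $\nu_k$ by $\bar\nu_k$ affects only the component of a shifted column along $Z$. Put $u=\lambda\|Z\|$, so that $u^2\le4b^2L$. The density of $\int N(ua,1)\,\nu_k(da)$ relative to $N(0,1)$ is $\sum_iu^i(\int a^id\nu_k)\mathrm{He}_i/i!$. Symmetrization deletes the odd terms. Their squared $L^2$-norm is at most
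$$\sum_{i>2D}\frac{u^{2i}}{i!}\le\sum_{i>2D}\Big(\frac{eu^2}i\Big)^i\le n^{-4}.$$
The cost over all columns is at most $Kd\eta\,n^{-2}=o(1)$. After this replacement, $\varsigma$ and $\pm\varsigma a$ are independent and the latter has law $\bar\nu_k$. The resulting model is $\bar P_\pm$. ∎

*Proof of Lemma 5.* Condition again on $Z$ and the $f_k$, with norms at most $2\sqrt n$. Within a block the columns are i.i.d. Each is a standard normal vector $g_j$ plus an independent shift, which has norm at most $6b\sqrt L$ and vanishes with probability at least $1-\eta$.

For $f\in\{Z,f_0,\dots,f_{K-1}\}$ we have $|W_{\cdot j}^\top f|\le|g_j^\top f|+\sqrt{nL}$ and $\mathbb P(|g_j^\top f|>4\sqrt{nL})\le2n^{-2}$. Since $d=o(n^2)$, a union bound proves the first claim.

Fix a block $k$. By standard bounds for Gaussian matrices, with probability $1-o(1)$ its columns satisfy
$$\max_j\|W_{\cdot j}\|\le2\sqrt n,\qquad \sup_{\|v\|=1}\sum_j(v^\top W_{\cdot j})^2\le CdL. \tag{14}$$

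*Step 1: linearize the logarithm.* For $\|F\|\le4\sqrt n$ and $\|v\|=1$, define
$$\mathcal G(F)=\{w:|w^\top F|\le11\sqrt{nL},\ |w^\top Z|\le5\sqrt{nL}\},$$
$$H(w;F,v)=\mathbb E_h\big[\{(v^\top(w-h))^2-1\}\,e^{w^\top h-\|h\|^2/2}\big].$$
Let $\partial_v$ denote differentiation in $F$ along $v$. Since $\eta\lambda^2=\kappa/d$, we have $\partial_v^2\ell_k=(\kappa/d)H$.

We always have $\|h\|\le6b\sqrt L$, and for $w\in\mathcal G(F)$ the exponential is at most $B$. For such $w$, with $\Xi=(v^\top w)^2+L$,
$$|H|\le2B\Xi,\qquad |\ell_k-1|\le\eta B\le\tfrac12,\qquad (\partial_v\ell_k)^2\le2\eta B^2\Xi/d .$$
Consequently $|\partial_v^2\log\ell_k-\partial_v^2\ell_k|\le C\eta B^2\Xi/d$. If $Z\in\mathcal C$ and $F\in2\mathcal C$, every column of the block lies in $\mathcal G(F)$. Then (14) gives
$$|\partial_v^2\Phi_k(F)|\le\Big|\frac1d\sum_jH(W_{\cdot j};F,v)\Big|+C\eta B^2L. \tag{15}$$

*Step 2: a fixed pair $(F,v)$.* Let $\bar H=H\mathbf 1_{\mathcal G(F)}$. For $g\sim N(0,I_n)$, a change of measure gives
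$$\mathbb E\bar H(g)=-\mathbb E\big[\{(v^\top g)^2-1\}\mathbf 1\{g+h\notin\mathcal G(F)\}\big].$$
Both $|h^\top F|$ and $|h^\top Z|$ are at most $\sqrt{nL}$, so the event in the indicator has probability at most $4n^{-2}$. By the Cauchy–Schwarz inequality, $|\mathbb E\bar H(g)|\le3/n$. Allowing for the shift, $|\mathbb E\bar H(W_{\cdot j})|\le3/n+C\eta BL$.

The variables $\bar H(W_{\cdot j})$ have sub-exponential norm at most $CBL$. By Bernstein's inequality, for $t\le d$ their average is within $CBL\sqrt{t/d}$ of its mean with probability at least $1-2e^{-t}$.

*Step 3: uniformity.* Take an $n^{-3}$-net of $\{\|F\|\le4\sqrt n\}\times\{\|v\|=1\}$ with at most $e^{CnL}$ points. Apply Step 2 at every net point with $t=C'nL$, where $C'>C$.

Let $Z\in\mathcal C$, $F\in2\mathcal C$ and $\|v\|=1$. By (14), all columns remain in $\mathcal G(\cdot)$ along the segment from $(F,v)$ to a nearest net point. On this segment the gradient of $H(W_{\cdot j};\cdot,\cdot)$ has norm at most $CB(n+\lambda n^{3/2})\le n^2$. Moving to the net point therefore changes the average in (15) by at most $1/n$, and at that point $H=\bar H$ for every column. We conclude that
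$$\sup_{F\in2\mathcal C}\|\nabla^2\Phi_k(F)\|\le C\big(BL^{3/2}\sqrt{n/d}+\eta B^2L+n^{-1}\big).$$
Since $B=n^{\zeta/25}$ and $\eta\le n/d\le n^{-\zeta/2}$, this is at most $\varrho$ for large $n$. ∎

*Proof of Lemma 6.* We use the inequality of Brascamp and Lieb (1976) in the following form. If a probability density on a convex body is proportional to $e^{-\mathcal V}$ with $\nabla^2\mathcal V\succeq I/2$, then $\mathrm{Var}(\psi)\le2\,\mathbb E\|\nabla\psi\|^2$ for every smooth $\psi$.

Define $\psi_1(f)=\Phi_1(f_0+f)$ and, for $k\ge2$,
$$\psi_k(f)=\log\int_{\mathcal C}e^{\psi_{k-1}(g)+\Phi_k(g+f)}\varphi(g)\,dg .$$
Thus $\psi_K=\log\mathcal I(f_0,\cdot)$. Put $\chi_k(f)=\psi_k(f)-\psi_k(-f)$. We prove by induction that, on $\mathcal C$,
$$\|\nabla^2\psi_k\|\le2\varrho,\qquad \|\nabla\chi_k\|\le(2\varrho)^kR_0. \tag{16}$$
For $k=1$, evenness gives $\chi_1(f)=\Phi_1(f+f_0)-\Phi_1(f-f_0)$, and (16) follows from the Hessian bound.

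Let $k\ge2$, $f\in\mathcal C$ and $u\in[0,1]$. Consider the probability measure on $\mathcal C$ with density proportional to
$$\exp\{u\psi_{k-1}(g)+(1-u)\psi_{k-1}(-g)+\Phi_k(g+f)\}\,\varphi(g),$$
and write $\mathbb E_{u,f}$ for its expectation. Its potential has Hessian at least $(1-3\varrho)I\succeq I/2$. For a unit vector $v$, the function $g\mapsto\partial_v\Phi_k(g+f)$ has gradient of norm at most $\varrho$, and hence variance at most $2\varrho^2$. Therefore
$$|\partial_v^2\psi_k(f)|=\big|\mathbb E_{1,f}\,\partial_v^2\Phi_k(g+f)+\mathrm{Var}_{1,f}\,\partial_v\Phi_k(g+f)\big|\le\varrho+2\varrho^2\le2\varrho .$$

The logarithm of the normalizing constant equals $\psi_k(f)$ at $u=1$. Because $\Phi_k$ is even and $\mathcal C$ is symmetric, it equals $\psi_k(-f)$ at $u=0$. Differentiating in $u$ gives $\chi_k(f)=\int_0^1\mathbb E_{u,f}\,\chi_{k-1}(g)\,du$. Differentiating this in $f$,
$$|\partial_v\chi_k(f)|=\Big|\int_0^1\mathrm{Cov}_{u,f}\big(\chi_{k-1}(g),\partial_v\Phi_k(g+f)\big)\,du\Big|\le2\varrho\,\sup_{\mathcal C}\|\nabla\chi_{k-1}\|,$$
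by the Cauchy–Schwarz and Brascamp–Lieb inequalities. This proves (16). The lemma follows since $\chi_K(0)=0$. ∎

### E.2. Lemmas used for Theorem 3

*Proof of Lemma 7.* Put $\Delta=\hat\pi-\pi$, which is $2s$-sparse. On the second fold, the least squares inequality gives
$$\|W\Delta\|^2\le2\sqrt{2s}\,\|W^\top V\|_\infty\|\Delta\| .$$
By (G), the left side is at least $n\|\Delta\|^2/(2M)$, and $\|W^\top V\|_\infty\le C\sqrt{n\log p}$. This bounds $\|\Delta\|$. Given $\hat\pi$, the variable $\hat\sigma_V^2$ is distributed as $(\sigma_V^2+\Delta^\top\Sigma_W\Delta)\chi_n^2/n$, which bounds $|v-1|$.

For (2), note that $\mathrm{Var}(Y_i)\le M$ and hence $\|\xi\|\le M$. Take $a=W\Sigma_W^{-1}\xi/n$, for which $\mathbb E\|a\|^2\le M^3/n$. Each coordinate of $h=(\hat\xi-\xi)-(W^\top a-\xi)$ is a difference of two centred averages of products of Gaussian variables. By Bernstein's inequality,
$$\mathbb P(\sqrt n|h_j|>u)\le4e^{-cu^2},\qquad 0\le u\le\sqrt n .$$
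For $C_1^2\ge2/c$, integration gives $\mathbb E[e^{z_j^2}\mathbf 1\{|h_j|\le1\}]\le5$. Also $\mathbb P(\|h\|_\infty>1)\le4pe^{-cn}=o(1)$ when $c_0$ is small. Markov's inequality now gives (2) for large $C_1$.

For (3), take $U=W\Sigma_W^{-1}/\sqrt n$. Then $\mathbb ER=\Sigma_W^{-1}$ and $\mathbb E\,n^{-1/2}U^\top W=I$. So (G) gives the first, second and fourth constraints. Since $p<s^3\le n^3$, it also gives
$$\sum_lR_{jl}^8\le2^7\{M^8+Cp(\log(p)/n)^4\}\le C_1 .\qquad∎$$

*Proof of Lemma 8.* We have $\mathrm{soft}_t(x)^2\le x^2e^{(x^2-t^2)/8}$. Hence
$$\mathbb E\,\mathrm{soft}_t(\theta+\sqrt vg)^2\le Ce^{-t^2/8}\qquad\text{for }|\theta|\le1,\ v\le2. \tag{17}$$
The function $\phi$ is odd, so it is orthogonal to all even polynomials. Gaussian integration by parts gives $\mathbb E\sin(ug)\mathrm{He}_{2i-1}(g)=(-1)^{i-1}u^{2i-1}e^{-u^2/2}$. The remaining orthogonality conditions are therefore
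$$\sum_{l=1}^Jc_l\,l^{2i-1}=(-1)^{i-1}\omega^{2-2i}\,\mathbb E\,\mathrm{soft}_t(g)\mathrm{He}_{2i-1}(g),\qquad i=1,\dots,J .$$
This is an invertible system of Vandermonde type whose matrix depends only on $J$. By (17) and $\omega\ge1$, its solution satisfies $|c_l|\le Ce^{-t^2/16}$. The trigonometric part of $\phi$ is thus bounded by $CS$.

(i) We have $|\mathrm{soft}_t(x)-x|\le t$ and
$$\mathbb E\,e^{l^2\omega^2/2}\sin(l\omega x)=e^{l^2\omega^2(1-v)/2}\sin(l\omega\theta).$$
These give the bias bound. The variance bound holds because $\mathrm{soft}_t$ is $1$-Lipschitz and the trigonometric part is bounded by $CS$.

(ii) The second moment bound follows from (17) in the same way. For the Hermite coefficients, a change of measure gives $\mathbb E\phi(x)\mathrm{He}_k(g)=\mathbb E\phi(g)\Psi(g;\theta,v)$, where
$$\Psi(g;\theta,v)=v^{-1/2}\,\mathrm{He}_k\Big(\frac{g-\theta}{\sqrt v}\Big)\exp\Big\{\frac{g^2}2-\frac{(g-\theta)^2}{2v}\Big\}.$$
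Each partial derivative of order $i$ in $(\theta,v)$ is the same exponential times a polynomial in $g$ of degree at most $k+2i$. At $(\theta,v)=(0,1)$ the exponential equals $1$. So the Taylor polynomial of order $N-1$ at that point has degree at most $7+2(N-1)\le2J$ in $g$, and it is orthogonal to $\phi$.

The derivatives of order $N$ have bounded $L^2$-norms under $N(0,1)$ for $|\theta|\le1/2$ and $|v-1|\le1/2$, because $v$ stays below $2$. The Taylor remainder therefore has $L^2$-norm at most $Cu^N$. The Cauchy–Schwarz inequality and $\mathbb E\phi(g)^2\le CS^2$ complete the proof. ∎
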